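\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{tw}{Theorem}[section]
\newtheorem{lem}[tw]{Lemma}
\newtheorem{propn}[tw]{Proposition}
\theoremstyle{definition}
\newtheorem{deft}[tw]{Definition}
\newtheorem{rem}[tw]{Remark}
\numberwithin{equation}{section}

\newcommand{\alg}{\mathsf{A}}
\newcommand{\blg}{\mathsf{B}}
\newcommand{\clg}{\mathsf{C}}
\newcommand{\dlg}{\mathsf{D}}
\newcommand{\elg}{\mathsf{E}}
\newcommand{\mlg}{\mathsf{M}}
\newcommand{\nlg}{\mathsf{N}}
\newcommand{\Hil}{\mathsf{H}}
\newcommand{\Lil}{\mathsf{L}}
\newcommand{\Alg}{\mathcal{A}}
\newcommand{\Proj}{\mathcal{P}}
\newcommand{\Multi}{\mathcal{M}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\hte}{\operatorname{ht}}
\newcommand{\rcp}{\operatorname{rcp}}
\newcommand{\ot}{\otimes}
\newcommand{\wot}{\mathbin{\overline{\otimes}}}
\newcommand{\al}{\alpha}
\newcommand{\tW}{\widetilde{W}}
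\newcommand{\tl}{\widetilde{\lambda}}
\newcommand{\tg}{\widetilde{\gamma}}

\begin{document}

\title[Crossed products by amenable discrete quantum groups]{A short proof of permanence of approximation properties and entropy for crossed products by amenable discrete quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Skalski and Zacharias proved that a $C^*$-algebra and its reduced crossed product by an amenable discrete quantum group share nuclearity, exactness, the CBAP and the (strong) OAP, and that a map commuting with the action has the same entropy as its canonical extension. We give a short proof of these results. It starts from an invariant mean, so that Tomatsu's characterisation of amenability is not assumed, and it covers ordinary and twisted actions at once, without stabilisation.
\end{abstract}

\maketitle

The crossed product of a $C^*$-algebra $\blg$ by an amenable discrete group can be approximately factorised through matrices over $\blg$. This idea, due to D.\,Voiculescu \cite{Voic} and to A.\,Sinclair and R.\,Smith \cite{SS}, explains why such crossed products inherit approximation properties from $\blg$ and why they create no entropy. A.\,Skalski and J.\,Zacharias \cite{SZ} reached the same conclusions for amenable discrete quantum groups, in three stages. First, a theorem of R.\,Tomatsu \cite{Tom} supplies almost invariant vectors. Next, a computation with operator matrices evaluates the associated factorisations on a spanning set of the crossed product. Finally, twisted actions are reduced to ordinary ones by a $C^*$-algebraic version of the stabilisation trick of S.\,Vaes and L.\,Vainerman \cite{VV}. For nuclearity alone there is also a route through universal crossed products \cite{VVer}, recently extended to actions of tensor categories \cite{GKN}.

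In this note we derive all four permanence theorems of \cite{SZ} (Theorems 4.4, 4.6, 5.7 and 5.8 of the arXiv version) directly from the invariant mean. Two observations make this short. The first is that if the Hilbert space of the quantum group is built from a trace, rather than from the Haar weight, then the multiplicative unitary takes the form
\[ W^*(\rho^{1/2}a\ot\xi)=\Delta(\xi)(a\ot 1). \]
For a central projection $a$ and a positive $\xi$ the right hand side is a positive operator. So the classical passage from a mean to almost invariant vectors, by convexity and a square root, works unchanged. The averaging over the modular group and the estimates with matrix units in \cite{Tom} are not needed. The second observation is that the factorisations are compressions of one $^*$-homomorphism, so their convergence can be tested on algebra generators. On the generators it follows from two identities, which hold equally well in the presence of a cocycle. This removes the matrix computation, the description of the crossed product as a linear span, and the stabilisation.

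For ordinary actions our factorising maps are those of \cite{SZ}. Slicing the dual coaction by an almost invariant vector is the method of M.\,Nilsen and R.\,Smith \cite{NS} for groups, and the dual action on a cocycle crossed product is taken from \cite{VV}. The existence of almost invariant vectors was proved by Z.-J.\,Ruan \cite{Ruan} in the Kac case, and in general by Tomatsu and independently by E.\,Blanchard and S.\,Vaes (unpublished, see \cite{Tom}). A textbook account is in \cite[Section 2.7]{NT} and a dynamical generalisation in \cite{DCDR}. Combining M.\,Day's convexity argument \cite{Day} with the Powers--St{\o}rmer inequality is a standard strategy for such results, and we claim no priority for it.

Section 1 lists the structure theory that we use and proves the formula above. Section 2 introduces twisted crossed products, with ordinary ones as a special case. The factorisations are constructed in Section 3. In Section 4 we produce the almost invariant vectors and deduce the main theorems.

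\section*{General notations}

Inner products are linear in the second variable. We put $\omega_{\eta,\zeta}=\langle\eta,\,\cdot\,\zeta\rangle$ and $\omega_\xi=\omega_{\xi,\xi}$, and write $|\eta\rangle$ for the operator $t\mapsto t\eta$ on $\mathbb{C}$ and $\langle\eta|$ for its adjoint. The algebraic, minimal and von Neumann algebraic tensor products are $\odot$, $\ot$ and $\wot$. Numerical subscripts indicate tensor legs, $\Multi(\blg)$ is the multiplier algebra of $\blg$, and `c.c.p.' stands for `contractive and completely positive'. We use three textbook facts (see \cite{BO}).
\begin{itemize}
\item (Powers--St{\o}rmer \cite{PS}) If $\tau$ is a positive trace on a finite-dimensional $C^*$-algebra and $x,y\geq 0$, then $\tau((x-y)^2)\leq\tau(|x^2-y^2|)$.
\item (Arveson) A c.c.p.\ map from a $C^*$-subalgebra into $B(\Lil)$ has a c.c.p.\ extension to the whole algebra.
\item (Multiplicative domains) A c.c.p.\ map of a unital $C^*$-algebra to itself which fixes a unitary $u$ commutes with left and right multiplication by $u$ and $u^*$.
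\end{itemize}

\section{Discrete quantum groups -- notations and a formula for the multiplicative unitary}

\subsection*{Basic structure}

A discrete quantum group has as its von Neumann algebra a bounded product $\mlg=\prod_{i}M_{n_i}$ of matrix blocks, with a coproduct $\Delta:\mlg\to\mlg\wot\mlg$. Let $\Alg$ be the algebraic direct sum of the blocks and $\Proj$ the directed set of central projections in $\Alg$. As in \cite{SZ}, the norm closure $\alg$ of $\Alg$ serves as the name of the quantum group. The following facts are standard (\cite{PW}, \cite{VD}, \cite{KV}, \cite{NT}) and do not involve amenability.
\begin{itemize}
\item We have $\Delta(x)(a\ot 1)\in\Alg\odot\Alg$ for $x,a\in\Alg$.
\item Evaluation at a certain one-dimensional block, with unit $z_\epsilon$, is a character $\epsilon$ satisfying $(\epsilon\ot\id)\Delta=\id=(\id\ot\epsilon)\Delta$.
\item The left Haar weight is $\varphi=\tau(\rho\,\cdot\,)$. Here $\tau$ is a faithful normal semifinite trace on $\mlg$, and $\rho$ is a possibly unbounded family of positive invertible matrices such that, block by block,
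\begin{equation}\label{rho}
\Delta(\rho)=\rho\ot\rho .
\end{equation}
\item The antipode $S$ permutes the blocks by unital algebra anti-isomorphisms, and satisfies strong left invariance:
\begin{equation}\label{strong}
(\id\ot\varphi)\big((1\ot x)\Delta(k)\big)=S\Big((\id\ot\varphi)\big(\Delta(x)(1\ot k)\big)\Big),\quad x,k\in\Alg .
\end{equation}
\end{itemize}
We call $\alg$ \emph{amenable} if there is a state $m$ on $\mlg$ with
\begin{equation}\label{mean}
m\big((\mu\ot\id)\Delta(x)\big)=\mu(1)m(x),\qquad \mu\in\mlg_*,\ x\in\mlg .
\end{equation}
Only this one-sided invariance will be used.

\subsection*{The multiplicative unitary}

Let $\Hil$ be the completion of $\Alg$ for the inner product $\tau(x^*y)$, with $\mlg$ acting by left multiplication. The vectors in $\Alg\subset\Hil$ are called \emph{finitely supported}. For $p\in\Proj$ the space $p\Hil=p\Alg$ is finite-dimensional. We extend $\epsilon$ to $B(\Hil)$ as the vector state given by the line $z_\epsilon\Hil$.

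The map $\Lambda(x)=x\rho^{1/2}$ identifies $\Hil$ with the GNS space of $\varphi$. The multiplicative unitary $W\in\mlg\wot B(\Hil)$ is defined by
\[ W^*(\Lambda(x)\ot\Lambda(y))=(\Lambda\ot\Lambda)\big(\Delta(y)(x\ot 1)\big),\qquad x,y\in\Alg, \]
and it satisfies (\cite{KV})
\begin{equation}\label{W}
\Delta(x)=W^*(1\ot x)W,\qquad W_{23}W_{12}W_{23}^*=W_{12}W_{13},\qquad(\epsilon\ot\id)(W)=1 .
\end{equation}

\begin{lem}\label{formula}
For $a,\xi\in\Alg$ we have $W^*(\rho^{1/2}a\ot\xi)=\Delta(\xi)(a\ot 1)$ in $\Hil\ot\Hil$.
\end{lem}

\begin{proof}
Take $x=\rho^{1/2}a\rho^{-1/2}$ and $y=\xi\rho^{-1/2}$ in the definition of $W$. By \eqref{rho} the result is
\[ \Delta(\xi)(\rho^{-1/2}\ot\rho^{-1/2})(\rho^{1/2}a\rho^{-1/2}\ot 1)(\rho^{1/2}\ot\rho^{1/2})=\Delta(\xi)(a\ot 1).\qedhere \]
\end{proof}

\begin{deft}
A net $(\xi_\nu)$ of finitely supported unit vectors is \emph{almost invariant} if $\|W^*(\eta\ot\xi_\nu)-\eta\ot\xi_\nu\|\to 0$ for every $\eta\in\Alg$.
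\end{deft}

\section{Crossed products by ordinary and twisted actions}

The definitions in this section are those of \cite{SZ}, which adapt \cite{VV} to $C^*$-algebras. The algebra $\blg$ need not be unital or separable.

\begin{deft}
A \emph{cocycle action} of $\alg$ on a $C^*$-algebra $\blg$ consists of an injective nondegenerate $^*$-homomorphism $\al:\blg\to\prod_iM_{n_i}(\blg)\subset\Multi(\alg\ot\blg)$ and a unitary $U\in\Multi(\alg\ot\alg\ot\blg)$ satisfying
\begin{gather}
(\id\ot\al)\al(b)=U\big((\Delta\ot\id)\al(b)\big)U^*,\qquad b\in\blg,\label{act}\\
(\id\ot\id\ot\al)(U)\,(\Delta\ot\id\ot\id)(U)=U_{234}\,(\id\ot\Delta\ot\id)(U).\label{coc}
\end{gather}
\end{deft}

For an \emph{ordinary action} one takes $U=1$ and, instead of injectivity, requires $\al(\blg)(\alg\ot 1)$ to span a dense subspace of $\alg\ot\blg$. Then $(\epsilon\ot\id)\al$ has dense range and is idempotent by \eqref{act}, so it is the identity and $\al$ is injective. Thus ordinary actions are cocycle actions.

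Let $\blg$ act in its universal representation on a Hilbert space $\Lil$ and put $\nlg=\blg^{**}\subset B(\Lil)$. Then $\al$ extends to a unital normal $^*$-homomorphism $\nlg\to\mlg\wot\nlg$, which agrees with the usual extension on $\Multi(\blg)$. All computations below can therefore be made with normal maps. Put
\[ \tW=W_{12}U^*\in\mlg\wot B(\Hil)\wot\nlg,\qquad \tl(\omega)=(\omega\ot\id\ot\id)(\tW),\quad\omega\in B(\Hil)_* . \]

\begin{deft}
The \emph{reduced crossed product} $\clg=\hat{\alg}\ltimes_{\al,U}\blg$ is the $C^*$-subalgebra of $B(\Hil)\wot\nlg$ generated by the products $\tl(\omega)\al(b)$ and $\al(b)\tl(\omega)$, where $b\in\blg$ and $\omega\in B(\Hil)_*$.
\end{deft}

If $U=1$, the operators $\tl(\omega)$ are dense in $\hat{\alg}\ot 1$, where $\hat{\alg}$ is the reduced dual of $\alg$, and $\clg$ is the usual reduced crossed product.

\begin{lem}\label{basic}
\textup{(i)} For $p\in\Proj$ we have $(p\ot 1)\clg(p\ot 1)\subset B(p\Hil)\ot\blg$.

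\textup{(ii)} We have $\al(\blg)\subset\clg$. If $V=(\epsilon\ot\epsilon\ot\id)(U)\in\Multi(\blg)$, then $E(c)=V^*(\epsilon\ot\id)(c)V$ defines a c.c.p.\ map $E:\clg\to\blg$ with $E\circ\al=\id$.
\end{lem}

\begin{proof}
(i) If $\eta,\zeta\in\Alg$, then $\tl(\omega_{\eta,\zeta})$ is a finite sum of products $(x\ot 1)u$ with $x\in B(\Hil)$ and $u\in\prod_iM_{n_i}(\Multi(\blg))$. Both factors are multipliers of $K(\Hil)\ot\Multi(\blg)$, and hence, by density, so is every $\tl(\omega)$. Each $\al(b)$ multiplies this algebra, from either side, into its ideal $K(\Hil)\ot\blg$. The same then holds for every $c\in\clg$. In particular $c(p\ot 1)\in K(\Hil)\ot\blg$.

(ii) Put $U_0=(\epsilon\ot\id\ot\id)(U)$. Applying $\epsilon\ot\epsilon$ to the first two legs of \eqref{coc} gives $\al(V)U_0=U_0^2$, so $U_0=\al(V)$. Hence $\tl(\epsilon)=\al(V^*)$ and $\al(b)=\tl(\epsilon)\al(Vb)\in\clg$. Applying $\epsilon$ to the first leg of \eqref{act} gives $\al\big((\epsilon\ot\id)\al(b)\big)=\al(VbV^*)$, so $E(\al(b))=b$ by injectivity. Finally, $E(\clg)\subset\blg$ by (i) with $p=z_\epsilon$.
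\end{proof}

The proof of (i) also shows that $\clg\subset\Multi(K(\Hil)\ot\blg)$. So any other faithful nondegenerate representation of $\blg$ yields the same crossed product.

For a c.c.p.\ map $\gamma:\blg\to\blg$ we write $\tg$ for the normal map $\id\ot\dots\ot\id\ot\gamma^{**}$, whatever the number of legs.

\begin{deft}\label{commute}
A c.c.p.\ map $\gamma$ \emph{commutes} with $(\al,U)$ if $\tg\circ\al=\al\circ\gamma$ and either $U=1$ or $\tg(U)=U$. Its \emph{canonical extension} $\hat\gamma$ is the restriction of $\tg$ to $\clg$.
\end{deft}

This includes both cases considered in \cite{SZ}: c.c.p.\ maps for ordinary actions, and nondegenerate $^*$-homomorphisms fixing $U$ for twisted ones. For a commuting $\gamma$, the map $\tg$ commutes with left and right multiplication by $U$ and $U^*$, either trivially or by the multiplicative domain property. The same then holds for $\tW$ and $\tW^*$ and, after slicing, for $\tl(\omega)$, $V$ and $V^*$. In particular
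\begin{equation}\label{canon}
\hat\gamma\big(\al(b)\tl(\omega)\big)=\al(\gamma(b))\tl(\omega),\qquad \hat\gamma\circ\al=\al\circ\gamma,\qquad E\circ\tg|_{\clg}=\gamma\circ E,
\end{equation}
where on the left of the last equation $E$ is given by the same formula on all of $B(\Hil)\wot\nlg$. Thus $\hat\gamma$ is the extension constructed in \cite{SZ}. The inclusion $\hat\gamma(\clg)\subset\clg$ will come out of the proof of Theorem \ref{entropy}.

\section{Factorising maps as compressions of a homomorphism}

Fix a cocycle action $(\al,U)$ of a discrete quantum group $\alg$ on $\blg$, with crossed product $\clg$. Define a unital normal $^*$-homomorphism
\[ \Theta:B(\Hil)\wot\nlg\to B(\Hil)\wot B(\Hil)\wot\nlg,\qquad \Theta(y)=\tW\,(\id\ot\al)(y)\,\tW^* . \]
On $\clg$ it is the dual action of \cite{VV}, as the proof below verifies. For a finitely supported unit vector $\xi$, let $p\in\Proj$ be the smallest projection with $p\xi=\xi$ and put
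\[ \Phi_\xi(y)=(p\ot 1)y(p\ot 1),\qquad\Psi_\xi(y)=(\omega_\xi\ot\id\ot\id)\Theta(y). \]

\begin{tw}\label{factor}
\textup{(i)} These formulas restrict to c.c.p.\ maps
\[ \Phi_\xi:\clg\to B(p\Hil)\ot\blg,\qquad\Psi_\xi:B(p\Hil)\ot\blg\to\clg . \]

\textup{(ii)} If $(\xi_\nu)$ is almost invariant, then $\|\Psi_{\xi_\nu}\Phi_{\xi_\nu}(c)-c\|\to 0$ for all $c\in\clg$.

\textup{(iii)} If $\gamma$ commutes with $(\al,U)$, then $\tg$ commutes with $\Phi_\xi$ and $\Psi_\xi$.
\end{tw}

\begin{proof}
(i) Both maps are clearly c.c.p., and the range of $\Phi_\xi$ is given by Lemma \ref{basic}. For $\eta,\zeta\in p\Hil$ and $b_1,b_2\in\blg$,
\[ \Psi_\xi\big(|\eta\rangle\langle\zeta|\ot b_1b_2^*\big)=\big(\tl(\omega_{\xi,\eta})\al(b_1)\big)\big(\tl(\omega_{\xi,\zeta})\al(b_2)\big)^*\in\clg , \]
and such tensors span $B(p\Hil)\ot\blg$.

(ii) We first evaluate $\Theta$ on the generators:
\begin{equation}\label{gen}
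\Theta(\al(b))=1\ot\al(b),\qquad(\id\ot\Theta)(\tW)=W_{12}\tW_{134}.
\end{equation}
The first identity is immediate from \eqref{act} and \eqref{W}. For the second, write the coproducts in \eqref{coc} in terms of $W$ to get
\[ (\id\ot\id\ot\al)(U^*)=W_{12}^*U_{234}W_{12}\;W_{23}^*U_{134}^*W_{23}\;U_{234}^* . \]
Multiplying on the left by $W_{12}$ and conjugating by $\tW_{234}=W_{23}U_{234}^*$ leaves
\[ (\id\ot\Theta)(\tW)=W_{23}W_{12}W_{23}^*U_{134}^*=W_{12}W_{13}U_{134}^*=W_{12}\tW_{134}. \]

Let $v_\nu=|\xi_\nu\rangle\ot 1:\Hil\ot\Lil\to\Hil\ot\Hil\ot\Lil$, an isometry. The first leg of $\tW$ lies in $\mlg$, so $\Theta(p\ot 1)=p\ot 1\ot 1$ for every $p\in\Proj$. Consequently
\[ \Psi_{\xi_\nu}\Phi_{\xi_\nu}(c)-c=v_\nu^*\big(\Theta(c)v_\nu-v_\nu c\big), \]
and it suffices to show that $\clg$ is contained in
\[ \mathcal{E}=\{y\in B(\Hil)\wot\nlg:\ \|\Theta(y)v_\nu-v_\nu y\|\to 0\}. \]
As $\Theta$ is a $^*$-homomorphism, $\mathcal{E}$ is a norm closed algebra. By \eqref{gen} it contains $\al(\blg)$.

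Now let $q\in\Proj$. Since $q\Hil$ is finite-dimensional and $W-1=-W(W^*-1)$, almost invariance gives
\[ \delta_\nu:=\|(W-1)(q\ot|\xi_\nu\rangle)\|=\|(W^*-1)(q\ot|\xi_\nu\rangle)\|\longrightarrow 0 . \]
Take unit vectors $\eta,\zeta\in q\Hil$ and put $x=\tl(\omega_{\eta,\zeta})$. From \eqref{gen} and the relation $\tW_{134}(1\ot v_\nu)=(1\ot v_\nu)\tW$ we obtain
\begin{align*}
\Theta(x)v_\nu-v_\nu x&=(\langle\eta|\ot 1)\,(W-1)_{12}\,(q\ot v_\nu)\,\tW\,(|\zeta\rangle\ot 1),\\
\Theta(x^*)v_\nu-v_\nu x^*&=(\langle\zeta|\ot 1)\,\tW_{134}^*\,(W^*-1)_{12}\,(q\ot v_\nu)\,(|\eta\rangle\ot 1).
\end{align*}
Both operators have norm at most $\delta_\nu$. The functionals $\omega_{\eta,\zeta}$, with $q$ varying, span a dense subspace of $B(\Hil)_*$. Hence $\mathcal{E}$ contains every $\tl(\omega)$ and $\tl(\omega)^*$, and therefore contains $\clg$.

(iii) The map $\tg$ commutes with $\id\ot\al$ and with conjugation by $\tW$, hence with $\Theta$. It also commutes with compressions and slices in the first leg.
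\end{proof}

\begin{rem}
For $U=1$, $x\in\hat{\alg}$ and $b\in\blg$, the first identity in \eqref{gen} gives
\[ \Psi_\xi\Phi_\xi\big(\al(b)(x\ot 1)\big)=\al(b)\Big((\omega_\xi\ot\id)\big(W(x\ot 1)W^*\big)\ot 1\Big). \]
This is the multiplier formula of \cite[Theorem 3.1]{SZ}. It will not be needed.
\end{rem}

\section{The permanence theorems}

We consider the following properties of a $C^*$-algebra $\dlg$ (see \cite{BO}). All limits are pointwise in norm.
\begin{enumerate}
\item \emph{Nuclearity}: $\id_\dlg$ is a limit of compositions $\dlg\to M_k\to\dlg$ of c.c.p.\ maps.
\item \emph{Exactness}: a faithful representation $\dlg\subset B(\Lil_\dlg)$ is a limit of compositions $\dlg\to M_k\to B(\Lil_\dlg)$ of c.c.p.\ maps.
\item The \emph{CBAP}: $\id_\dlg$ is a limit of finite rank maps with uniformly bounded cb-norms. The infimum of the possible bounds is the \emph{Haagerup constant}.
\item The \emph{OAP}: for $\elg=K(\ell^2)$, the identity of $\dlg\ot\elg$ is a limit of maps $T\ot\id_\elg$ with $T$ bounded and of finite rank.
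\item The \emph{strong OAP}: the same with $\elg=B(\ell^2)$.
\end{enumerate}
The next principle is well known (compare \cite[Theorem 3.1]{NS}); we include its proof.

\begin{propn}\label{transfer}
Let $\dlg',\dlg$ be $C^*$-algebras and let $\Phi_\nu:\dlg'\to M_{n_\nu}(\dlg)$, $\Psi_\nu:M_{n_\nu}(\dlg)\to\dlg'$ be c.c.p.\ maps with $\Psi_\nu\Phi_\nu\to\id$. Then each of the five properties passes from $\dlg$ to $\dlg'$, and the Haagerup constant of $\dlg'$ is at most that of $\dlg$.
\end{propn}

\begin{proof}
For a completely bounded $T:\dlg\to\dlg$ put $T_\nu=\Psi_\nu(\id\ot T)\Phi_\nu$. Then $\|T_\nu\|_{cb}\leq\|T\|_{cb}$, and $T_\nu$ has finite rank, or a c.c.p.\ factorisation through a matrix algebra, whenever $T$ does. Let $\elg$ be $\mathbb{C}$, $K(\ell^2)$ or $B(\ell^2)$ as appropriate. For $z\in\dlg'\ot\elg$ and $z_\nu=(\Phi_\nu\ot\id)(z)\in M_{n_\nu}(\dlg\ot\elg)$,
\[ \|(T_\nu\ot\id)(z)-z\|\leq\|(\id\ot T\ot\id)(z_\nu)-z_\nu\|+\|(\Psi_\nu\Phi_\nu\ot\id)(z)-z\| . \]
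The last term tends to zero, since it does so on elementary tensors and the maps are contractions. Given finitely many $z$, first fix $\nu$ making that term small, and then choose $T$ so that $T\ot\id$ almost fixes the entries of each $z_\nu$. For exactness the argument is the same, with $T$ taking values in $B(\Lil_\dlg)$ and $\Psi_\nu$ replaced by an Arveson extension $M_{n_\nu}(B(\Lil_\dlg))\to B(\Lil_{\dlg'})$.
\end{proof}

To apply this to Theorem \ref{factor} we need almost invariant vectors. This is the only place where amenability enters. The statement is Tomatsu's \cite{Tom}, and Lemma \ref{formula} gives it a short proof.

\begin{tw}\label{folner}
An amenable discrete quantum group admits an almost invariant net of finitely supported unit vectors.
\end{tw}

\begin{proof}
Fix $p\in\Proj$. For $h$ in the convex set $\mathcal{S}=\{h\in\Alg:h\geq 0,\ \tau(h)=1\}$ put
\[ D(h)=\Delta(h)(p\ot 1)-\rho p\ot h\ \in\ p\Alg\odot\Alg . \]
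Write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the norms given by the trace $\tau\ot\tau$. This trace makes $D(h)$ a normal functional on $p\mlg\wot\mlg$, of norm $\|D(h)\|_1$. We claim that
\begin{equation}\label{reiter}
\inf_{h\in\mathcal{S}}\|D(h)\|_1=0 .
\end{equation}

For $a\in p\Alg$ let $\mu_a=\varphi(aS(\,\cdot\,))$. This functional involves finitely many blocks, so it lies in $\mlg_*$, and $\mu_a(1)=\varphi(a)$. For $x\in\Alg$, equations \eqref{rho} and \eqref{strong} give
\begin{align*}
(\tau\ot\tau)\big((a\ot x)\Delta(h)\big)&=(\varphi\ot\varphi)\big((a\ot x)\Delta(h\rho^{-1})\big)\\
&=(\mu_a\ot\varphi)\big(\Delta(x)(1\ot h\rho^{-1})\big)=\tau\big(h\,(\mu_a\ot\id)\Delta(x)\big).
\end{align*}
The first and last expressions are normal in $x$. So for all $x\in\mlg$
\[ (\tau\ot\tau)\big((a\ot x)D(h)\big)=\tau\Big(h\,\big[(\mu_a\ot\id)\Delta(x)-\mu_a(1)x\big]\Big). \]
The mean $m$ of \eqref{mean} vanishes on the element in square brackets. Like every state on $\mlg$, it is a weak$^*$ limit of states $\tau(h_j\,\cdot\,)$ with $h_j\in\mathcal{S}$. Since $p\mlg$ is finite-dimensional, every element of $p\mlg\wot\mlg$ is a finite sum of tensors $a\ot x$, and hence $D(h_j)\to 0$ weakly. The set $D(\mathcal{S})$ is convex, so its weak and norm closures coincide. This proves \eqref{reiter}.

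Given $\delta>0$, choose $h\in\mathcal{S}$ with $\|D(h)\|_1<\delta^2$ and let $\xi=\xi_{p,\delta}=h^{1/2}$, a finitely supported unit vector. The elements $\Delta(\xi)(p\ot 1)$ and $\rho^{1/2}p\ot\xi$ of $\Alg\odot\Alg$ are positive, and the difference of their squares is $D(h)$. By Lemma \ref{formula} and the Powers--St{\o}rmer inequality, for every $a\in p\Alg$,
\begin{align*}
\|W^*(\rho^{1/2}a\ot\xi)-\rho^{1/2}a\ot\xi\|
&=\big\|\big(\Delta(\xi)(p\ot 1)-\rho^{1/2}p\ot\xi\big)(a\ot 1)\big\|_2\\
&\leq\|a\|\,\|D(h)\|_1^{1/2}\leq\|a\|\,\delta ,
\end{align*}
where $\|a\|$ is the operator norm. Every vector in $\Alg$ has the form $\rho^{1/2}a$ with $a\in\Alg$. So the net $(\xi_{p,\delta})$, with $p$ increasing and $\delta$ decreasing to $0$, is almost invariant.
\end{proof}

The first main theorem now follows.

\begin{tw}\label{approx}
Let $(\al,U)$ be a cocycle action, for instance an ordinary action, of an amenable discrete quantum group $\alg$ on a $C^*$-algebra $\blg$. Let $P$ be nuclearity, exactness, the CBAP, the OAP or the strong OAP. Then $\hat{\alg}\ltimes_{\al,U}\blg$ has $P$ if and only if $\blg$ has $P$. Moreover the two algebras have the same Haagerup constant.
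\end{tw}

\begin{proof}
By Theorems \ref{folner} and \ref{factor}, Proposition \ref{transfer} applies with $(\dlg',\dlg)=(\clg,\blg)$. By Lemma \ref{basic} it also applies with $(\dlg',\dlg)=(\blg,\clg)$ and the constant nets $\Phi_\nu=\al$, $\Psi_\nu=E$.
\end{proof}

We turn to Voiculescu's entropy \cite{Voic}. Let $\dlg$ be nuclear. For a finite set $\Omega\subset\dlg$ and $\varepsilon>0$, let $\rcp(\Omega,\varepsilon)$ be the least $k$ for which there are c.c.p.\ maps $\phi:\dlg\to M_k$ and $\psi:M_k\to\dlg$ with $\|\psi\phi(d)-d\|<\varepsilon$ for all $d\in\Omega$. The entropy of a c.c.p.\ map $\beta:\dlg\to\dlg$ is
\[ \hte\beta=\sup_{\Omega,\varepsilon}\ \limsup_{r\to\infty}\frac1r\log\rcp\Big(\bigcup_{j<r}\beta^j(\Omega),\varepsilon\Big). \]
The equivariant form of Proposition \ref{transfer} is also standard (compare \cite[Lemma 8.1.4]{NSt}).

\begin{propn}\label{dyn}
In Proposition \ref{transfer}, suppose that $\dlg$ is nuclear. Let $\beta'$ and $\beta$ be c.c.p.\ maps on $\dlg'$ and $\dlg$ with $\Phi_\nu\beta'=(\id\ot\beta)\Phi_\nu$ and $\beta'\Psi_\nu=\Psi_\nu(\id\ot\beta)$. Then $\hte\beta'\leq\hte\beta$.
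\end{propn}

\begin{proof}
Given a finite $\Omega'\subset\dlg'$ and $\varepsilon>0$, fix $\nu$ with $\|\Psi_\nu\Phi_\nu(d)-d\|<\varepsilon/2$ for $d\in\Omega'$. The contraction $\beta'$ commutes with $\Psi_\nu\Phi_\nu$, so the same estimate holds on every $\beta'^{\,j}(\Omega')$. Put $n=n_\nu$ and let $\Omega$ be the set of entries of the matrices in $\Phi_\nu(\Omega')$. The matrices in $\Phi_\nu(\beta'^{\,j}(\Omega'))$ then have entries in $\beta^j(\Omega)$. Replacing a pair $(\phi,\psi)$ for $\dlg$ by the pair $\big((\id\ot\phi)\Phi_\nu,\Psi_\nu(\id\ot\psi)\big)$ for $\dlg'$ therefore gives
\[ \rcp\Big(\bigcup_{j<r}\beta'^{\,j}(\Omega'),\varepsilon\Big)\leq n\,\rcp\Big(\bigcup_{j<r}\beta^j(\Omega),\frac{\varepsilon}{2n^2}\Big). \]
As $n$ does not depend on $r$, the inequality for entropies follows.
\end{proof}

\begin{tw}\label{entropy}
Let $(\al,U)$ be a cocycle action, for instance an ordinary action, of an amenable discrete quantum group $\alg$ on a nuclear $C^*$-algebra $\blg$. If a c.c.p.\ map $\gamma:\blg\to\blg$ commutes with $(\al,U)$, then $\hat\gamma$ maps $\hat{\alg}\ltimes_{\al,U}\blg$ into itself and $\hte\hat\gamma=\hte\gamma$.
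\end{tw}

\begin{proof}
Let $(\xi_\nu)$ be given by Theorem \ref{folner}. By Theorem \ref{factor}, for $c\in\clg$,
\[ \hat\gamma(c)=\lim_\nu\tg\big(\Psi_{\xi_\nu}\Phi_{\xi_\nu}(c)\big)=\lim_\nu\Psi_{\xi_\nu}\big((\id\ot\gamma)\Phi_{\xi_\nu}(c)\big)\in\clg . \]
The algebra $\clg$ is nuclear by Theorem \ref{approx}. The two factorisations used in the proof of that theorem are equivariant, by Theorem \ref{factor}(iii) and by \eqref{canon}. Applying Proposition \ref{dyn} to each of them gives $\hte\hat\gamma\leq\hte\gamma$ and $\hte\gamma\leq\hte\hat\gamma$.
\end{proof}

\begin{rem}
For twisted actions Theorem \ref{entropy} is slightly more general than \cite[Theorem 5.8]{SZ}, where $\gamma$ is assumed to be a nondegenerate $^*$-homomorphism.
\end{rem}

\end{document}
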